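\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title{Involutive solutions of the Yang-Baxter equation with a cyclic diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of all finite involutive non-degenerate set-theoretic solutions of the Yang-Baxter equation whose diagonal is a single cycle. Such a solution of order $n$ is a multipermutation solution unless $n\equiv4\pmod 8$, while for every $n\equiv 4\pmod 8$ there is a simple one. All of them are built from one point by extensions of prime degree and at most one twisted doubling, and we give a complete system of invariants for the irretractable ones.
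\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation came from statistical mechanics and is now a basic tool in the theory of quantum groups. Drinfeld~\cite{Dr} proposed to study those of its solutions that permute a basis. A \emph{set-theoretic solution} is a set $X$ with a mapping $r\colon X^2\to X^2$, $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are permutations, and \emph{involutive} if $r^2=\id$.

\begin{convention}
The word \emph{solution} always means a finite, non-degenerate, involutive set-theoretic solution. Its \emph{order} is $|X|$.
\end{convention}

A solution is \emph{indecomposable} if its \emph{permutation group} $\GG(X)=\langle\sigma_x\colon x\in X\rangle$ is transitive. Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$ yields a new solution, the \emph{retraction} of $X$ \cite{ESS}. If nothing is identified then $X$ is \emph{irretractable}. If repeated retraction ends in one point then $X$ is a \emph{multipermutation} solution, and the number of steps is its \emph{level}. Multipermutation solutions can be built layer by layer, so it is a central problem to find out which indecomposable solutions are of this kind.

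Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ} classified the indecomposable \emph{cocyclic} solutions, that is, those with $\GG(X)$ cyclic. Their main family exhausts the list unless the order is $4$ modulo $8$. Its members have a property that does not refer to the group at all: the \emph{diagonal}
\[
T\colon X\to X,\qquad T(x)=\sigma_x^{-1}(x),
\]
is a cycle of length $|X|$. We then say that $X$ has a \emph{cyclic diagonal}. Every such solution is indecomposable \cite[Theorem 3.5]{RV}. The condition prescribes only $n$ of the $n^2$ values $\sigma_x(y)$, and it defines a much larger class: the number of its members of order $n$ can be exponential in $n$.

There is an irretractable solution of order $4$ with a cyclic diagonal, and the question is how exceptional it is. To our knowledge, general answers were available for two kinds of orders. Ced\'o and Okni\'nski \cite{CO23} proved that all indecomposable solutions of square-free order are multipermutation solutions. Dietzel \cite{D25} proved that a solution with a cyclic diagonal is a multipermutation solution if its order is an odd prime power. For powers of $2$ he showed that the only other possibility is an iterated retraction onto the solution of order $4$. A related theorem, on quasilinear cycle sets, is proved in \cite{D26}.

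In this paper we answer the question for all orders. \emph{A solution of order $n$ with a cyclic diagonal is a multipermutation solution unless $n\equiv4\pmod8$, and for every $n\equiv4\pmod8$ there is a simple irretractable one.} In particular, the second possibility in Dietzel's theorem never occurs in orders greater than $4$. We also describe how all solutions with a cyclic diagonal are built, including the exceptions. The results are collected in Theorem~\ref{th:main} and Corollary~\ref{cor:orders}.

Our starting tools are the cabling of Lebed, Ram\'irez and Vendramin \cite{LRV} and the endocabling of \cite{D25}. Two ideas are taken from \cite{D25}: diagonals of deformed solutions commute, and in the prime power case the centre of $\GG(X)$ should be compared with the fixed points of the action $\lambda$. The main new steps are the passage from Sylow subgroups to the whole group and the treatment of the prime $2$. The latter rests on a counting argument for the action on pairs of points and needs no computer calculation.

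Section~2 contains definitions, general lemmas and two constructions. In Section~3 we prove that these constructions yield all solutions with a cyclic diagonal. In Section~4 we exhibit the simple solutions and exponentially many irretractable ones.

\section{Preliminaries}

For a solution $X$ we write $x\cdot y=\sigma_x^{-1}(y)$, so that $T(x)=x\cdot x$. (In \cite{LRV} the letter $T$ stands for the inverse permutation.) By \cite{Rump05}, solutions correspond in this way to finite sets with a binary operation that has bijective left translations and satisfies
\begin{equation}\label{eq:cs}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
Homomorphisms and congruences refer to this operation. A solution is \emph{simple} if it has exactly two congruences. Congruences are invariant under $T$. Hence, if the diagonal is cyclic, the classes of any congruence are the orbits of a subgroup of $\langle T\rangle$.

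\begin{de}\cite{Rump07,CJO}
A \emph{left brace} is a set $B$ with an abelian group operation $+$ and a group operation $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$, for all $a,b,c\in B$.
\end{de}

The formula $\lambda_a(b)=a\circ b-a$ defines an action of $(B,\circ)$ on $(B,+)$ by automorphisms. A \emph{left ideal} is a $\lambda$-invariant subgroup of $(B,+)$; it is also a subgroup of $(B,\circ)$. For finite $B$, the $p$-primary component $B_p$ of $(B,+)$ is a left ideal, hence a Sylow subgroup of $(B,\circ)$. We use the following standard facts.

\begin{proposition}\cite{ESS,Rump07,CJO}\label{prop:std}
For a solution $X$, the group $\GG(X)$ is solvable and it is the group $(B,\circ)$ of a left brace. The elements $\sigma_x$ generate $(B,+)$, and $\lambda_g(\sigma_x)=\sigma_{g(x)}$. An epimorphism $\psi\colon X\to Y$ induces an epimorphism of braces $\sigma_x\mapsto\sigma_{\psi(x)}$. If, moreover, $X$ is a multipermutation solution then so is $Y$, and its level is not greater.
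\end{proposition}

A \emph{$B$-set} is a finite set $\Omega$ with an action of $(B,\circ)$. We regard $B$ as a $B$-set via $\lambda$. For $a\in B$ and $\omega\in\Omega$ put $a\cdot\omega=a^{-1}(\omega)$; in particular $a\cdot b=\lambda_a^{-1}(b)$. Since $a+b=a\circ(a\cdot b)$, we have
\begin{equation}\label{eq:sum}
(a+b)\cdot\omega=(a\cdot b)\cdot(a\cdot\omega)=(b\cdot a)\cdot(b\cdot\omega).
\end{equation}
For the same reason, a sum of elements of a $\lambda$-invariant subset $W$ is a product of elements of $W$.

\begin{lemma}\label{lem:comm}
Let $B$ be a finite left brace and $\Omega$ a $B$-set. Let $\varphi,\psi\colon\Omega\to B$ be equivariant mappings and let $F$ be an equivariant mapping from $\Omega$ to finite multisets in $B$. Put
\[
T_\varphi(\omega)=\varphi(\omega)\cdot\omega,\qquad S_F(\omega,\omega')=|\{a\in F(\omega)\colon a\cdot\omega=\omega'\}|.
\]
\begin{enumerate}
\item We have $(a+\varphi(\omega))\cdot\omega=T_\varphi(a\cdot\omega)$ and $T_{\varphi+\psi}=T_\varphi T_\psi$. Hence the mappings $T_\varphi$ are commuting permutations.
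\item $S_F(T_\varphi\omega,T_\varphi\omega')=S_F(\omega,\omega')$.
\item If a permutation $c$ of $\Omega$ commutes with the action of $B$ then $T_{\varphi c}=c^{-1}T_\varphi c$ and $S_{Fc}(\omega,\omega')=S_F(c\omega,c\omega')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first formula follows from \eqref{eq:sum}, as $a\cdot\varphi(\omega)=\varphi(a\cdot\omega)$. Taking $a=\psi(\omega)$ gives the second one. The mapping $a\mapsto\varphi(\omega)\cdot a$ is a bijection $F(\omega)\to F(T_\varphi\omega)$, and $(\varphi(\omega)\cdot a)\cdot T_\varphi\omega=(a+\varphi(\omega))\cdot\omega=T_\varphi(a\cdot\omega)$. This proves (2). Part (3) is immediate.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $\Omega=\Z_k$ be a $B$-set such that $T_\varphi(x)=x+1$, for some equivariant $\varphi$. Every permutation $c$ commuting with $B$ is affine. If $k=p^e$ and $c$ has prime order $p$, then either $c$ is a translation, or $p=2$, $e\geq2$ and $c(x)=\ell-x$ with $\ell$ odd.
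\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comm}, $c^{-1}T_\varphi c$ commutes with the $k$-cycle $T_\varphi$, so it is a power of it. Thus $c(x)=ux+\ell$. Now let $k=p^e$ and let $c$ have order $p$. Then $u\equiv1\pmod p$ and $(1+u+\dots+u^{p-1})\ell=0$. As $B$ is transitive, $c$ has no fixed point, that is, $\ell\notin(u-1)\Z_k$. We may assume $e\ge2$. If $p$ is odd or $u\equiv1\pmod4$, then $p^2$ does not divide $1+u+\dots+u^{p-1}$. Hence $\ell$ lies in the least nonzero subgroup of $\Z_k$, and so $u=1$. Otherwise $(u-1)\Z_k=2\Z_k$, so $\ell$ is odd and $u=-1$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $B$ be a finite left brace and $M$ a normal $p$-subgroup of $(B,\circ)$. Then $\lambda_g$ is the identity on $B_q$, for all $g\in M$ and all primes $q\ne p$.
\end{lemma}
\begin{proof}
We have $M\subseteq B_p$. For $b\in B_q$ write $g\circ b=b\circ g'$ with $g'\in M$. Then $g+\lambda_g(b)=b+\lambda_b(g')$, and we compare the $q$-components.
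\end{proof}

The next lemma is closely related to Kegel's criterion for subnormality \cite{Kegel}.

\begin{lemma}\label{lem:kegel}
Let $H$ be a transitive solvable permutation group on $\Omega$, with $|\Omega|>1$. Suppose that, for each prime $q$, the size of every orbit of a Sylow $q$-subgroup is the $q$-part of $|\Omega|$. Then there are a prime $p$, a normal $p$-subgroup $M$ of $H$, and a permutation $c$ of order $p$ that commutes with $H$ and preserves each $M$-orbit.
\end{lemma}
\begin{proof}
Let $M\neq1$ be a normal $p$-subgroup and $\Lambda$ one of its orbits. Then $\Lambda$ is a block, and $|\Lambda|>1$ is a power of $p$. For $q\neq p$, let $S_0$ be a Sylow $q$-subgroup of the stabilizer $H_\Lambda$, and let $S\supseteq S_0$ be a Sylow $q$-subgroup of $H$. For any $\omega\in\Lambda$ we have $S_\omega\subseteq S\cap H_\Lambda=S_0$. By assumption $|S_\omega|$ is the $q$-part of $|H_\omega|$, which is $|S_0|$. So $S_0$ fixes $\Lambda$ pointwise. Hence $H_\Lambda$ induces a $p$-group on $\Lambda$. Take a central element $c_0$ of order $p$ in this group and put $c(g\omega)=gc_0(\omega)$, for $g\in H$ and $\omega\in\Lambda$. This is well defined and has the required properties.
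\end{proof}

We now introduce the two constructions. A \emph{cocycle} on a solution $Y$ is a mapping $f\colon Y^2\to\Z_p$ such that
\[
f(y,w)+f(y\cdot z,y\cdot w)=f(z,w)+f(z\cdot y,z\cdot w).
\]
For instance, every $\GG(Y)$-invariant mapping is a cocycle. The operation
\begin{equation}\label{eq:ext}
(y,i)\cdot(z,j)=(y\cdot z,\ j+f(y,z))
\end{equation}
on $Y\times\Z_p$ satisfies \eqref{eq:cs} exactly when $f$ is a cocycle (see \cite{LV}). Its diagonal is cyclic if and only if the diagonal of $Y$ is cyclic and $\sum_yf(y,y)\ne0$. In this case we call \eqref{eq:ext} a \emph{cyclic extension} of $Y$ of (prime) degree $p$.

\begin{lemma}\label{lem:ext}
Let $X$ be a cyclic extension of $Y$ of degree $p$, and let $E$ be the kernel of $\GG(X)\to\GG(Y)$. The operations $+$ and $\circ$ agree on $E$, we have $pE=0$, and $\lambda_g(e)=geg^{-1}$ for $e\in E$ and $g\in\GG(X)$. If $Y$ is a multipermutation solution of level $k$ then $X$ is one of level at most $k+1$.
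\end{lemma}
\begin{proof}
Each $e\in E$ acts on the fibres by translations, so $e^p=\id$ and $\sigma_{e(x)}=\sigma_x$. Thus $\lambda_e=\id$, that is, $e\circ b=e+b$ for all $b$. Also $g\circ e\circ g^{-1}=g+\lambda_g(e+g^{-1})=\lambda_g(e)$. Finally, the retraction of $X$ is a homomorphic image of $Y$.
\end{proof}

The second construction is akin to the asymmetric product of braces \cite{CCS} and to the simple solutions of \cite{CO21,DPT}.

\begin{de}\label{de:triple}
Let $Y$ be a solution of order $2m$, with $m$ odd, having a cyclic diagonal $T_Y$, and put $t=T_Y^m$. Let $(\pi_y)_{y\in Y}$ be permutations of $Y$ with $\pi_y(z)\in\{z,tz\}$, and let $\Phi\colon Y^2\to\Z_2$ be a symmetric cocycle. The triple $(Y,\pi,\Phi)$ is \emph{admissible} if, for all $y,z,w\in Y$,
\begin{enumerate}
\item[(D1)] $\pi_y(y)=ty$, \ $\pi_{ty}=\pi_y$ and $\Phi(y,y)=1$;
\item[(D2)] $\pi_{y\cdot z}(y\cdot w)=\pi_z(y)\cdot\pi_z(w)$ and $\Phi(\pi_z(y),\pi_z(w))=\Phi(y,w)$;
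\item[(D3)] $\Phi(y,z)=1$ implies $\pi_y=\pi_z$.
\end{enumerate}
The \emph{twisted double} $\DD(Y,\pi,\Phi)$ is then the set $Y\times\Z_2$ with
\begin{equation}\label{eq:double}
(y,a)\cdot(z,b)=\bigl(\pi_{y\cdot y}^{\,a}(y\cdot z),\ b+\Phi(y,z)\bigr).
\end{equation}
\end{de}

\begin{proposition}\label{prop:double}
A twisted double is a solution with a cyclic diagonal. It is irretractable if and only if the mapping $y\mapsto(\sigma_y,\Phi(y,\_))$ is injective on $Y$.
\end{proposition}
\begin{proof}
The $\pi_y$ are commuting involutions, and $\pi_{\pi_z(y)}=\pi_y$. Let $L_y(z)=y\cdot z$ and $L_{y,a}=\pi_{y\cdot y}^aL_y$. By (D2), $L_{y,a}=L_{\pi_y^a(y)}\pi_y^a$. Write $(y,a)\cdot(z,b)=(v,c)$, so that $v=\pi_y^a(y)\cdot\pi_y^a(z)$. Put $g=\pi_z^c\pi_y^a$. By (D2) again, $\pi_v^cL_{\pi_y^a(y)}=L_{gy}\pi_z^c$, whence $\pi_v^c(v)=gy\cdot gz$ and
\[
L_{v,c}L_{y,a}=L_{gy\cdot gz}L_{gy}\,g,\qquad g=\pi_y^a\pi_z^b\pi_z^{\Phi(y,z)}.
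\]
By (D3) and \eqref{eq:cs}, this is symmetric in $(y,a)$ and $(z,b)$. The second coordinate of $(v,c)\cdot((y,a)\cdot(w,e))$ is $e+\Phi(y,w)+\Phi(y\cdot z,y\cdot w)$, which is symmetric too. So \eqref{eq:cs} holds.

We have $T(y,a)=(t^aT_Yy,a+1)$, hence $T^2(y,a)=(T_Y^{m+2}y,a)$. As $m+2$ is coprime to $2m$, the diagonal is cyclic. Every nontrivial subgroup of $\langle T\rangle\cong\Z_{4m}$ contains a nontrivial even power of $T$. So the double is retractable if and only if $\sigma_{(y,0)}=\sigma_{(z,0)}$ for some $y\neq z$.
\end{proof}

\section{Solutions with a cyclic diagonal}

In this section $X$ is a solution of order $n$ with a cyclic diagonal, and $G=\GG(X)$. We identify $X$ with $\Z_n$ so that $T(x)=x+1$. For a prime $p\mid n$ put $t_p=T^{n/p}$.

The projection $G\to G_p$ is the multiplication by an integer $k$ which is $1$ modulo $|G_p|$ and $0$ modulo $|G|/|G_p|$. By Lemma~\ref{lem:comm}, the equivariant mapping $\varphi(x)=k\sigma_x\in G_p$ gives $T_\varphi=T^k$. Since $n$ divides $|G|$, this is the $p$-part of the permutation $T$. We denote it by $T_{(p)}$.

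\begin{lemma}\label{lem:orbits}
For each prime $p$, the orbits of $G_p$ are the cycles of $T_{(p)}$. The orbits of $Q=\sum_{p\ne2}G_p$ are the cycles of the odd part of $T$.
\end{lemma}
\begin{proof}
Let $L$ be a left ideal of $G$. Lemma~\ref{lem:comm}(2), with the constant mapping $F=L$, shows that the partition into $L$-orbits is invariant under $T$. So these orbits are the cosets of a subgroup of $\Z_n$, whose order divides $|L|$. For $L=G_p$ this is a $p$-subgroup, and each $G_p$-orbit is a union of cycles of $T_{(p)}$. The case $L=Q$ is the same.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $p\mid n$ and suppose that $t_p$ commutes with $G_p$. Then there is $0\ne f\in G_p$ such that $f$ acts on each $G_p$-orbit as a power of $t_p$, and $\lambda_f$ is the identity on $G_p$.
\end{lemma}
\begin{proof}
The $p$-group $(G_p,\circ)$, acting on $(G_p,+)\neq0$, fixes an element $f$ of additive order $p$. The constant mapping $\varphi=f$ is $G_p$-equivariant, and $T_\varphi=f^{-1}$. By Lemma~\ref{lem:comm}, $f^p=\id$ and $f$ commutes with $T_{(p)}$. So $f$ is a power of $t_p$ on each $G_p$-orbit, and therefore it commutes with $G_p$. For $a\in G_p$ we get $f+\lambda_f(a)=f\circ a=a\circ f=a+f$.
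\end{proof}

\begin{proposition}\label{prop:central}
If $t_p$ commutes with $G$, for a prime $p\mid n$, then $X$ is a cyclic extension of degree~$p$.
\end{proposition}
\begin{proof}
The elements of $G$ preserving each cycle of $t_p$ form a normal $p$-subgroup. It contains the element $f$ of Lemma~\ref{lem:fix}, so $\lambda_f=\id$ by Lemma~\ref{lem:normal}. Hence $\sigma_{t_px}=\sigma_x$ for any $x$ moved by $f$. Applying $\lambda_g$, for $g\in G$, we get this equality for all $x$. Thus $(t_p^ix)\cdot(t_p^jy)=t_p^j(x\cdot y)$. Choosing a point in each cycle of $t_p$, we obtain \eqref{eq:ext}.
\end{proof}

We call $X$ \emph{exceptional} if $n>1$ and no $t_p$ commutes with $G$. From now on we write $n=Nm$, where $N$ is a power of $2$ and $m$ is odd. We put
\[
P=G_2,\qquad U=T_{(2)},\qquad V=TU^{-1},\qquad t=t_2\ \ (\text{for even }n),
\]
and we denote by $s_x\in P$ the $2$-component of $\sigma_x$. Thus $Ux=s_x\cdot x$, and the elements $s_x$ generate $P$. For even $n$ each point of $X$ has a parity. It is changed by $U$ and, by Lemma~\ref{lem:orbits}, preserved by $Q$. When $N\geq 4$, a \emph{reflection} is a mapping $(x_1,x_2)\mapsto(\ell-x_1,x_2)$ of $X=\Z_N\times\Z_m$ with $\ell$ odd, or its restriction to a $P$-orbit. A reflection $\rho$ changes parity and satisfies $\rho U\rho=U^{-1}$. We write $[x]=\{x,\rho x\}$, and $X/\rho$ is the set of these pairs.

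\begin{lemma}\label{lem:exc}
Let $X$ be exceptional. Then $N\geq4$ and the following hold.
\begin{enumerate}
\item Some reflection $\rho$ commutes with $G$ and satisfies $\sigma_{\rho x}-\sigma_x\in P$, for all $x$.
\item Let $\bar G$ be the group induced by $G$ on $X/\rho$. There are a prime $p$, a normal $p$-subgroup $M$ of $\bar G$, and a permutation $\iota$ of $X/\rho$ that commutes with $\bar G$ and preserves each $M$-orbit, but is not induced by any permutation of $X$ commuting with $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $c$ has prime order $p$, commutes with $G$ and preserves each $G_p$-orbit. By Lemma~\ref{lem:affine} it is affine, and by Lemma~\ref{lem:orbits} it changes only the $p$-primary coordinate of $\Z_n$. Applying Lemma~\ref{lem:affine} to one $G_p$-orbit, we see that $c$ is a power of $t_p$ or a reflection. As $X$ is exceptional, every such $c$ is a reflection.

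Lemma~\ref{lem:kegel} applies to $G$ and provides such a $c=\rho$, which preserves the orbits of a normal $2$-subgroup. Now (1) follows from Lemma~\ref{lem:normal}.

On $X/\rho$ the orbits of $P$ have size $N/2$. For odd $q$ the orbits of $G_q$ keep their size, because $G_q$ preserves parity. So Lemma~\ref{lem:kegel} applies to $\bar G$, and gives $p$, $M$ and $\iota$ of order $p$. Suppose that $\iota$ is induced by $c$ commuting with $G$. As $c$ is affine, one of $c$ and $\rho c$ preserves the parity of all points, and we may assume it is $c$. Then $c^p=\id$, since $c^p$ preserves parity and each $[x]$. Moreover $cx\in G_px\cup\rho G_px$. This gives $cx\in G_px$: for odd $p$ by parity, and for $p=2$ because $\rho$ preserves the $P$-orbits. So $c$ is a reflection that preserves parity, a contradiction.
\end{proof}

\subsection{There are no exceptional solutions of order divisible by $8$}

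In this subsection $N\geq8$. We treat two situations at once: $(H,\Omega)$ is either $(G,X)$, or $(P,\Delta)$ for a $P$-orbit $\Delta$. Assume that a reflection $\rho$ of $\Omega$ commutes with $H$, and that a permutation $\iota$ of $\Omega/\rho$ commutes with $H$. Then
\[
\wt\Omega=\{(x,y)\in\Omega^2\colon[y]=\iota[x]\}
\]
is an $H$-set. It has two \emph{halves} $\wt\Omega^+$ and $\wt\Omega^-$, where $x-y$ is even and odd, respectively. Each half is the graph of a permutation of $\Omega$ inducing $\iota$. If $H$ preserves the halves then these permutations commute with $H$.

For a $P$-orbit $\Delta\subseteq\Omega$, let $\wt\Delta=\wt\Delta^+\cup\wt\Delta^-$ consist of the pairs in $\wt\Omega$ with $x\in\Delta$. The equivariant mappings $\varphi_1(x,y)=s_x$ and $\varphi_2(x,y)=s_y$ give commuting permutations of this $P$-set:
\[
R_1(x,y)=(Ux,\ s_x\cdot y),\qquad R_2(x,y)=(s_y\cdot x,\ Uy).
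\]

\begin{lemma}\label{lem:halves}
$R_1$ acts on each half of $\wt\Delta$ as an $N$-cycle. There is an odd $j$ such that $R_2=R_1^{j}$ on $\wt\Delta^+$ and $R_2=R_1^{-j}$ on $\wt\Delta^-$.
\end{lemma}
\begin{proof}
Consider the two-element multisets $F(x)=\{s_y\colon[y]=\iota[x]\}$. By Lemma~\ref{lem:comm}(2), $S_F$ is invariant under $T$ if $H=G$, and under $U$ if $H=P$. Hence there are $i,j\in\Z_N$ such that
\[
\{s_y\cdot x\colon[y]=\iota[x]\}=\{U^ix,U^jx\}\qquad\text{for all }x\in\Omega .
\]
As $F\rho=F$, Lemma~\ref{lem:comm}(3) gives $\{i,j\}=\{-i,-j\}$.

We have $\iota[s_y\cdot x]=[s_y\cdot y]=[Uy]$, and $[U\rho y]=[U^{-1}y]$. So $\iota$ is an isomorphism from the graph joining $[x]$ to $[U^ix]$ and $[U^jx]$ onto the graph joining $[y]$ to $[U^{\pm1}y]$. The latter has a loop, and its components have $N/2\geq4$ vertices. A loop in the former means that, say, $U^jx\in\{x,\rho x\}$ for some $x$. If $j=0$ then $2i=0$, and the components have at most two vertices. Therefore $j$ is odd and $i=-j$.

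Thus $R_2$ changes the parity of both coordinates. The same argument for $\iota^{-1}$ shows that so does $R_1$. Hence both preserve the halves. The first coordinate shows that $R_1$ is an $N$-cycle on each half. So $R_2$ is a power of $R_1$ on each half, and the two exponents are $j$ and $-j$. If necessary, we change the sign of $j$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Delta'$ be any $P$-orbit in $X$ and let $W=\{s_w\colon w\in\Delta'\}$, regarded as a set. Each element of $W$ preserves the halves of $\wt\Delta$ in either of the following cases:
\begin{enumerate}
\item $|W|\leq N/2$;
\item $\Omega=\Delta$ and $\iota^2=\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\omega\in\wt\Delta$, let $J(\omega)$ be the set of those points $a\cdot\omega$, with $a\in W$, that lie in the half opposite to $\omega$. The set $W$ is $\lambda$-invariant in $P$. By Lemma~\ref{lem:comm} with $F=W$, we have $J(\gamma\omega)=\gamma J(\omega)$ whenever $\gamma$ is $R_1$, $R_2$ or $(x,y)\mapsto(x,\rho y)$. These permutations generate a transitive group, so $k=|J(\omega)|$ does not depend on $\omega$. Suppose that $k>0$.

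Fix $\omega\in\wt\Delta^+$ and put $\eta=j\varphi_1-\varphi_2$. Then $T_\eta$ is the identity on $\wt\Delta^+$ and equals $R_1^{2j}$ on $\wt\Delta^-$. Hence $J(\omega)$ is invariant under $R_1^2$, and $k\geq N/2$. In case (2), $J$ is also compatible with the flip $(x,y)\mapsto(y,x)$. The flip keeps the parity of the first coordinate on $\wt\Delta^+$ and changes it on $\wt\Delta^-$. Its composition with a suitable even power of $R_1$ fixes $\omega$ and exchanges the two cycles of $R_1^2$ in $\wt\Delta^-$. So $k=N$ in this case.

In both cases $k\geq|W|$. Consequently, for every $\omega'\in\wt\Delta$, the mapping $a\mapsto a\cdot\omega'$ is injective on $W$ and takes all its values in the half opposite to $\omega'$. Therefore, for $a,a'\in W$, the point
\[
(a+a')\cdot\omega=(a\cdot a')\cdot(a\cdot\omega)
\]
lies in $\wt\Delta^+$ and, for fixed $a$, it determines $a'$.

Let $h=\eta(\omega)$, so that $h\cdot\omega=\omega$. The additive automorphism $\mu(b)=h\cdot b$ of $P$ preserves $W$. By \eqref{eq:sum} and Lemma~\ref{lem:comm}(1),
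\begin{equation}\label{eq:mu}
\mu(b)\cdot\omega=(h+b)\cdot\omega=T_\eta(b\cdot\omega)\qquad\text{for all }b\in P.
\end{equation}
Take $a\in W$ and $b=a+\mu(a)$. As $b\cdot\omega\in\wt\Delta^+$, we obtain $(\mu(a)+\mu^2(a))\cdot\omega=(\mu(a)+a)\cdot\omega$, and so $\mu^2(a)=a$. By \eqref{eq:mu}, the point $a\cdot\omega\in\wt\Delta^-$ is fixed by $T_\eta^2=R_1^{4j}$. Thus $N$ divides $4$, a contradiction. Hence $k=0$.
\end{proof}

\begin{proposition}\label{prop:eight}
If $8\mid n$ then $X$ is not exceptional.
\end{proposition}
\begin{proof}
We first show that $t$ commutes with $P$. Let $\Delta$ be a $P$-orbit. The $2$-group induced on $\Delta$ has a central involution. By Lemma~\ref{lem:affine}, it is $t|_\Delta$ or a reflection $\rho$. In the second case let $\iota$ be a central involution of the group induced on $\Delta/\rho$. By Lemma~\ref{lem:count}(2), $P$ preserves the halves of $\wt\Delta$. So $\wt\Delta^+$ is the graph of an involution that preserves parity and commutes with $P$. By Lemma~\ref{lem:affine} this involution is $t|_\Delta$.

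Lemma~\ref{lem:fix} now gives a $P$-orbit $\Delta'$ such that $s_{tw}=s_w$ for all $w\in\Delta'$. Suppose that $X$ is exceptional, and take $(H,\Omega)=(G,X)$ with $\rho$ and $\iota$ as in Lemma~\ref{lem:exc}. By Lemma~\ref{lem:count}(1), the elements $s_w$ with $w\in\Delta'$ preserve the halves of $\wt X$. So do all elements of $Q$. For $b\in Q$ we have $s_w\cdot b\in Q$ and, by \eqref{eq:sum},
\[
s_{b\cdot w}\cdot(b\cdot\omega)=(s_w\cdot b)\cdot(s_w\cdot\omega).
\]
Hence $s_{b\cdot w}$ preserves the halves as well. By Lemma~\ref{lem:orbits}, every point of $X$ has the form $b\cdot w$. So $G=PQ$ preserves the halves, which contradicts Lemma~\ref{lem:exc}(2).
\end{proof}

\subsection{Exceptional solutions of order $4m$}

\begin{proposition}\label{prop:four}
Every exceptional solution $X$ is isomorphic to a twisted double. Moreover, with $\rho$ as in Lemma~\ref{lem:exc}:
\begin{enumerate}
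\item $s_{\rho x}=-s_x$ and $4s_x=0$, for all $x\in X$;
\item there are $x,y\in X$ and $g\in P$ such that $2s_x=2s_y$, $g(x)=x$ and $g(y)=\rho y$.
\end{enumerate}
\end{proposition}
\begin{proof}
We know that $N=4$, so $\langle\rho,t\rangle\cong\Z_2^2$ acts regularly on each $P$-orbit. The equality $Ux=\rho x$ holds exactly for the points of one parity. Put $\alpha(x)=1$ for these points and $\alpha(x)=0$ for the others; then $Ux=\rho t^{1+\alpha(x)}x$. Choose $\beta\colon X\to\Z_2$ with $\beta(\rho x)=\beta(x)$ and $\beta(tx)=\beta(x)+1$.

The operation $x*y=s_x\cdot y$ satisfies \eqref{eq:cs}, by \eqref{eq:sum}. Define $\Phi,\kappa\colon X^2\to\Z_2$ by
\[
\alpha(x*y)=\alpha(y)+\Phi(x,y),\qquad\beta(x*y)=\beta(y)+\kappa(x,y).
\]
Since $s_x$ commutes with $\rho$, we have $\Phi(x,\rho y)=\Phi(x,y)$, and $\kappa(x,\_)$ is constant on $P$-orbits. Also $\Phi(x,x)=1$ and $\kappa(x,x)=1+\alpha(x)$. Applying $\beta$ to \eqref{eq:cs} we get
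\begin{equation}\label{eq:kappa}
\kappa(x,z)+\kappa(x*y,z)=\kappa(y,z)+\kappa(y*x,z).
\end{equation}

\emph{Step 1: $\kappa(tx,z)=\kappa(x,z)$.} Let $\Delta$ be a $P$-orbit. For $x,y,z\in\Delta$, equation \eqref{eq:kappa} says that $\Phi(x,y)=\Phi(y,x)$. So on $\Delta^2$ the value $\Phi(x,y)$ is $1$ if $[x]=[y]$, and it is a constant $\varepsilon$ otherwise. Now let $z\in X$ be arbitrary, and take $x\in\Delta$ with $\alpha(x)=1$.
\begin{itemize}
\item For $y=\rho x$ we have $x*y=x$ and $y*x=\rho tx$. So \eqref{eq:kappa} gives $\kappa(\rho x,z)=\kappa(\rho tx,z)$.
\item If $\varepsilon=1$, take $y=tx$; then $x*y=\rho tx$ and $y*x=\rho x$. If $\varepsilon=0$, take $y=\rho tx$; then $x*y=y$ and $y*x=tx$. In both cases \eqref{eq:kappa} gives $\kappa(x,z)=\kappa(tx,z)$.
\end{itemize}

\emph{Step 2: the permutations $\pi_x$.} By Step 1, $\Theta(x,z)=\kappa(x,z)+\kappa(\rho x,z)$ depends only on the $P$-orbits of $x$ and $z$. We have $\Theta(x,x)=1$, and \eqref{eq:kappa} becomes
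\[
\Phi(x,y)\Theta(y,z)=\Phi(y,x)\Theta(x,z).
\]
Taking $z=y$, we see that $\Phi(x,y)=1$ implies $\Phi(y,x)=1$. Thus $\Phi$ is symmetric, and so it depends only on $[x]$ and $[y]$. Put $\pi_x(z)=t^{\Theta(x,z)}z$. Then $\Phi(x,y)=1$ implies $\pi_x=\pi_y$, and $(\rho x)*z=\pi_x(x*z)$.

By Lemma~\ref{lem:exc}(1), $u_x=\sigma_{\rho x}-\sigma_x$ equals $s_{\rho x}-s_x$. The mapping $x\mapsto u_x$ is $G$-equivariant, so \eqref{eq:sum} gives $(\rho x)*z=u_{Ux}\cdot(x*z)$. Since $\pi_x=\pi_{Ux}$ is an involution, we conclude that
\begin{equation}\label{eq:pi}
\pi_x=\sigma_{\rho x}-\sigma_x=s_{\rho x}-s_x\in P .
\end{equation}
In particular $\pi_x=\pi_{\rho x}=-\pi_x$.

\emph{Step 3: the twisted double.} Let $Y=X/\rho$, and identify $x$ with $([x],\alpha(x))$. Both $\Phi$ and $\pi$ descend to $Y$, and $\pi_x$ preserves $\alpha$. As $\sigma_x-s_x\in Q$, the points $x\cdot z$ and $x*z$ have the same parity, by \eqref{eq:sum}. So we may define an operation on $Y$ by
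\[
(y,0)\cdot(z,b)=(y\cdot z,\ b+\Phi(y,z)).
\]
Its left translations are bijective, and \eqref{eq:sum} with \eqref{eq:pi} gives \eqref{eq:double}. Next,
\[
\sigma_{(y,0)}+\sigma_{(z,\Phi(y,z))}=\sigma_{(y,0)}+\sigma_{(z,0)}+\Phi(y,z)\pi_z
\]
is symmetric in $y$ and $z$. Denoting this element by $a$, we have by \eqref{eq:sum}
\[
a\cdot(w,0)=\bigl((y\cdot z)\cdot(y\cdot w),\ \Phi(y,w)+\Phi(y\cdot z,y\cdot w)\bigr).
\]
Hence $Y$ is a solution and $\Phi$ is a cocycle. The diagonal of $Y$ is induced by $tV$, so it is a $2m$-cycle whose $m$-th power is induced by $t$. Conditions (D1) and (D3) hold by Step 2. Condition (D2) is obtained by evaluating $(\sigma_{(y,0)}+\pi_z)\cdot(w,0)$ in the two ways given by \eqref{eq:sum}.

\emph{Step 4: proof of \textup{(1)}.} We may assume that $\alpha(x)=1$. Then $x*x=\rho x$ and $x*\rho x=x$, so $(s_x+s_{\rho x})\cdot z=x*(x*z)$. Applying $\alpha$ to $(x*z)*(x*x)=(z*x)*(z*x)$ gives $\Phi(x*z,\rho x)=\Phi(z,x)$, that is, $\Phi(x,x*z)=\Phi(x,z)$. So $x*(x*z)$ and $z$ have the same values of $\alpha$ and of $\beta$, and they are equal. Thus $s_{\rho x}=-s_x$. By \eqref{eq:pi}, $2s_x=-\pi_x=\pi_x$ and $4s_x=0$.

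\emph{Step 5: proof of \textup{(2)}.} Take $p$, $M$, $\iota$ from Lemma~\ref{lem:exc}(2), and let $[y]=\iota[x]$. The stabilizer $G_x$ preserves $\{y,\rho y\}$. If it fixed $y$, then $gx\mapsto gy$ would be a permutation commuting with $G$ and inducing $\iota$. So $G_x$ exchanges $y$ and $\rho y$. The same is true of $P_x$, which is a Sylow $2$-subgroup of $G_x$ by Lemma~\ref{lem:orbits}.

It remains to show that $\pi_x=\pi_y$. If $p=2$ then $y\in Px$ and we are done. Let $p$ be odd, and let $B$ be the additive span of $Q$ and all the $\pi_z$. It is a left ideal of $G$. Its elements preserve parity, so $B$ acts faithfully on $X/\rho$. As $M$ lies in the image of $G_p\subseteq B$, it is the image of a normal $p$-subgroup of $B$. Some element $e$ of this subgroup satisfies $[y]=[e(x)]$. By Lemma~\ref{lem:normal}, $\pi_y=\lambda_e(\pi_x)=\pi_x$.
\end{proof}

An exceptional solution has cyclic extensions of every odd degree $p$ not dividing its order: take $f=1$. The prime $2$ behaves differently.

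\begin{proposition}\label{prop:noext}
Let $Z$ be obtained from an exceptional solution $Z_0$ by a sequence (possibly empty) of cyclic extensions of odd degree. Then $Z$ has no cyclic extension of degree $2$.
\end{proposition}
\begin{proof}
Suppose that $X$ is such an extension, so $N=8$. Let $E\subseteq P$ be the kernel of $G\to\GG(Z)$. By Lemma~\ref{lem:ext}, the kernel of $\GG(Z)\to\GG(Z_0)$ has odd order. Hence $E$ is the kernel of the epimorphism $P\to\GG(Z_0)_2$.

Lift the elements given by Proposition~\ref{prop:four}(2) for $Z_0$ to $x,y\in X$ and $g\in P$. The orbits of $P$ on $Z$ and on $Z_0$ have size $4$, so $g$ fixes the image of $x$ in $Z$. Thus $g$ preserves the fibre $\{x,tx\}$, and $\lambda_g(s_x)=s_x$. By Proposition~\ref{prop:four}, both
\[
e=2s_x+2s_y\qquad\text{and}\qquad v=s_y+s_{g(y)}
\]
lie in $E$. Using Lemma~\ref{lem:ext} we obtain
\[
e\circ(geg^{-1})=e+\lambda_g(e)=4s_x+2v=4s_x .
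\]
The permutations $e$ and $geg^{-1}$ agree on the two-element set $\{x,tx\}$, so their product fixes $x$. But $(4s_x)\cdot x=U^4x\neq x$.
\end{proof}

\subsection{Solutions of arbitrary order}

An isomorphism of admissible triples is an isomorphism of the underlying solutions that respects $\pi$ and $\Phi$.

\begin{theorem}\label{th:main}
A solution has a cyclic diagonal if and only if it is obtained from the one-element solution by cyclic extensions of prime degree and at most one twisted doubling. For such a solution $X$ of order $n$ the following hold.
\begin{enumerate}
\item If $n\not\equiv4\pmod8$ then no doubling is needed, and $X$ is a multipermutation solution. Its level is at most the number of prime factors of $n$, counted with multiplicity.
\item If $n\equiv4\pmod 8$ and $X$ is not a multipermutation solution, then $X$ is obtained by cyclic extensions of odd degree from a twisted double of a multipermutation solution.
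\item If $n>1$, then $X$ is irretractable if and only if $X\cong\DD(Y,\pi,\Phi)$ with $y\mapsto(\sigma_y,\Phi(y,\_))$ injective. In this case the isomorphism class of $(Y,\pi,\Phi)$ is a complete invariant of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both constructions yield solutions with a cyclic diagonal. Conversely, by Proposition~\ref{prop:central}, $X$ is obtained by cyclic extensions from a solution $Z_0$ that either has one element or is exceptional. In the first case Lemma~\ref{lem:ext} bounds the level. In the second case $Z_0$ is a twisted double by Proposition~\ref{prop:four}, and all the extensions have odd degree by Proposition~\ref{prop:noext}. So $n\equiv4\pmod8$ in this case, which proves (1). The solution being doubled has order $2$ modulo $4$, so (1) applies to it. This proves (2) and the first statement.

An irretractable $X$ equals $Z_0$, so the equivalence in (3) follows from Proposition~\ref{prop:double}. It remains to recover the triple from an irretractable double. There we have $U(y,a)=(t^{a+1}y,a+1)$. Hence $\rho(y,a)=(y,a+1)$ is a reflection, and it commutes with $G$. The only other reflection is $\rho t$. It does not commute with $G$, since $t$ does not, by Proposition~\ref{prop:central}. So $\rho$ is determined by the solution. So is the coordinate $a$, because $a=1$ exactly when $Ux=\rho x$. Now \eqref{eq:double} determines $Y=X/\rho$, $\pi$ and $\Phi$.
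\end{proof}

\section{Enumeration and examples}

We first show that every order allowed by Theorem~\ref{th:main} does carry an exception. Below, $\delta$ is the Kronecker symbol.

\begin{proposition}\label{prop:simple}
For every odd $m$, the set $\Z_2\times\Z_m\times\Z_2$ with
\[
(b,c,a)\cdot(b',c',a')=\bigl(b'+1+a,\ \ c'+\delta_{b,b'},\ \ a'+\delta_{b,b'}\delta_{c,c'}\bigr)
\]
is a simple irretractable solution of order $4m$ with a cyclic diagonal.
\end{proposition}
\begin{proof}
The set $Y=\Z_2\times\Z_m$ with $(b,c)\cdot(b',c')=(b'+1,c'+\delta_{b,b'})$ satisfies \eqref{eq:cs}. Its diagonal $(b,c)\mapsto(b+1,c+1)$ is cyclic, and $t(b,c)=(b+1,c)$ is an automorphism. So $\pi_y=t$ and $\Phi(y,z)=\delta_{y,z}$ give an admissible triple. Its twisted double is the solution above, and it is irretractable by Proposition~\ref{prop:double}.

Here $V$ adds $1$ to $c$, while $U$ permutes the four pairs $(b,a)$ cyclically and changes $a$. Consider a congruence whose classes are the orbits of a subgroup $1\neq D\subseteq\langle T\rangle$. Let $x=(0,0,0)$, so that $x\cdot x=(1,1,1)$. If $D$ contains some $V^k\ne\id$, then $x\cdot x$ is congruent to $(V^kx)\cdot x=(1,1,0)$, and so $U\in D$. Hence $t=U^2\in D$ in any case. Then $x\cdot x$ is congruent to $(tx)\cdot x=(1,0,0)$. So $D$ contains $UV$ or $U^{-1}V$, and $D=\langle T\rangle$.
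\end{proof}

\begin{corollary}\label{cor:orders}
For a positive integer $n$ the following are equivalent:
\begin{enumerate}
\item some solution of order $n$ with a cyclic diagonal is not a multipermutation solution;
\item $n>1$ and some solution of order $n$ with a cyclic diagonal is irretractable;
\item $n$ is composite and some solution of order $n$ with a cyclic diagonal is simple;
\item $n\equiv4\pmod8$.
\end{enumerate}
\end{corollary}
\begin{proof}
A cyclic extension of composite order is not simple. So each of (1)--(3) implies (4), by Theorem~\ref{th:main}. The converse implications follow from Proposition~\ref{prop:simple}.
\end{proof}

\begin{proposition}\label{prop:many}
For odd $m$ there are at least $4^{m-1}$ non-isomorphic irretractable solutions of order $4m$ with a cyclic diagonal.
\end{proposition}
\begin{proof}
Choose $h,k\colon\Z_m\to\Z_2$ with $h(0)=k(0)=1$. On $Y=\Z_2\times\Z_m$ put
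\[
(b,c)\cdot(b',c')=(b'+h(c'-c),\ c'+1),\qquad\pi_{(b,c)}(b',c')=(b'+k(c'-c),\ c'),
\]
and $\Phi(y,z)=\delta_{y,z}$. Then $Y$ is a solution with the diagonal $(b,c)\mapsto(b+1,c+1)$. For $y=(b,c)$, $z=(b',c')$ and $w=(b'',c'')$, both sides of the first equation in (D2) are equal to $(b''+h(c''-c)+k(c''-c'),c''+1)$. The other conditions are clear, so the triple is admissible, and its double is irretractable. An isomorphism between two such triples commutes with their common diagonal, so it is a translation of $Y$. Translations preserve $h$ and $k$, and Theorem~\ref{th:main}(3) finishes the proof.
\end{proof}

\begin{exm}
For $n=4$ an admissible triple must have $Y=\Z_2$ with $y\cdot z=z+1$, and $\pi_y=t$. The double is irretractable exactly when $\Phi(0,1)=0$. So the solution of Proposition~\ref{prop:simple} with $m=1$ is the only solution of prime power order with a cyclic diagonal that is not a multipermutation solution.
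\end{exm}

\begin{exm}
Let $X$ be an indecomposable solution of order $n$ with $\GG(X)$ acting regularly. Since $T^kx=(k\sigma_x)\cdot x$, the length of each cycle of $T$ is the common additive order of the generators $\sigma_x$. So the diagonal is cyclic if and only if $(\GG(X),+)$ is cyclic. This covers all the solutions constructed from bicyclic braces in \cite{JPZ}. They form a small part of the class considered here. In order $36$, for instance, there are six indecomposable cocyclic solutions \cite{JPZ}, whereas Proposition~\ref{prop:many} gives $65536$ irretractable solutions with a cyclic diagonal.
\end{exm}

\end{document}
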